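\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tail}{\underline{e}}
\newcommand{\head}{\overline{e}}

\title{Random environments with an independent time reversal:\\ a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Dirichlet environment whose weights have null divergence keeps independent transition probabilities under time reversal. Poudevigne--Auboiron showed that on finite 2-connected directed graphs without multiple edges, no other non-deterministic environment does. We determine all the environments with this property on every finite strongly connected directed graph. They are obtained by gluing independent pieces along the Tutte decomposition of an auxiliary graph. The law on a 3-connected piece is Dirichlet or deterministic, and the law on any other piece is arbitrary. This tells exactly on which finite graphs the Dirichlet characterization holds. We also prove the characterization on a large class of infinite graphs, which need not have any directed cycle. For iid environments on $\Z^d$ with a finite generating set of non-zero steps, the only exception is the nearest-neighbour walk on $\Z$.
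\end{abstract}

\section{Introduction and results}
\subsection{Introduction}

A random walk in random environment (RWRE) is a Markov chain whose transition probabilities are drawn at random, independently at the different sites \cite{Zeitouni}. The nearest-neighbour walk on $\Z$ is reversible, and much of its theory rests on this fact. On other graphs the time-reversed chain involves the stationary measure, which depends on the whole environment, so reversing time usually destroys independence.

Dirichlet environments are an exception. Sabot \cite{Sabot11} proved that on a finite graph the time reversal of a Dirichlet environment with null divergence is again a Dirichlet environment, and Sabot and Tournier \cite{ST11} gave a short proof using the weights of cycles. This property has led to results on transience, on directional transience and on the environment seen from the particle \cite{Sabot11,ST11,Sabot13}; see the survey \cite{ST17}.

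Poudevigne--Auboiron \cite{P} proved a converse. Take a finite directed graph without multiple edges (and, implicitly, without loops) that is \emph{2-connected}, meaning that it is strongly connected and remains so when any vertex is deleted. If an environment and its time reversal both have independent sites, then the environment is deterministic or Dirichlet with null divergence. To our knowledge this is the most general result on the question so far. For some particular graphs the question also appears, in another language, among the characterizations of the Dirichlet law by neutrality \cite{DR,Fabius} and by global and local parameter independence \cite{GH,BW}; see \cite{MW} for extensions to graphical models. On the directed square lattice, Chaumont and Noack \cite{CN} characterized the beta model and three other polymer models by a different independence property, which concerns ratios of partition functions.

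We solve the problem on all finite graphs. Loops, multiple edges and transition probabilities that vanish with positive probability are allowed. There are in general many non-Dirichlet solutions, and Theorem \ref{th:finite} lists them all. It follows that 2-connectivity is not necessary for the characterization, and Corollary \ref{cor:sharp} gives the exact condition. Theorem \ref{th:rigid} shows that the same condition is sufficient on infinite graphs, and Corollary \ref{cor:lattice} settles the case of iid environments on $\Z^d$. We do not classify the solutions on arbitrary infinite graphs.

As in \cite{ST11,P}, we start from the invariance of cycle weights under time reversal. From \cite{P} we also take the idea of isolating a site with cycles that meet only there, and of showing that the moments at that site have a product form. The new ingredients are the use of unoriented cycles in an auxiliary graph, which requires imaginary exponents, and a decoupling property across separating pairs of that graph. The elimination by finite differences in Lemma \ref{lem:diff} follows the classical proof of the Darmois--Skitovich theorem \cite{KLR}.

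\subsection{Definitions and statement of the results}

Our directed graphs $G=(V,E)$ are connected and locally finite. They may be infinite and may have loops and multiple edges. An edge $e$ goes from $\tail$ to $\head$, and $E_x$ and $E^x$ are the sets of edges leaving and entering $x$. Paths, cycles and connectivity ignore orientations unless we write ``directed'' or ``strongly'' (the directed notion of 2-connectivity above is the only exception). A function $t$ on $E$ has \emph{null divergence} if $\sum_{e\in E_x}t_e=\sum_{e\in E^x}t_e$ for all $x$.

\begin{defin}
An environment is a function $\omega:E\to[0,1]$ such that $\sum_{e\in E_x}\omega_e=1$ for all $x$. A stationary measure is a function $\pi:V\to(0,\infty)$ such that $\pi_x=\sum_{e\in E^x}\pi_{\tail}\,\omega_e$ for all $x$. The corresponding reversed environment is
\[
\check\omega_e=\frac{\pi_{\tail}}{\pi_{\head}}\,\omega_e ,
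\]
the probability for the reversed walk to cross $e$ backwards.
\end{defin}

For a random environment we always assume that $\E(\omega_e)>0$ for every $e$, since the other edges can be deleted.

\begin{defin}
A random pair $(\omega,\pi)$ is bi-independent if the vectors $(\omega_e)_{e\in E_x}$, $x\in V$, are independent, and the vectors $(\check\omega_e)_{e\in E^x}$, $x\in V$, are independent. A random environment $\omega$ is bi-independent if this holds for some random stationary measure $\pi$, possibly defined on a larger probability space.
\end{defin}

On a finite graph, bi-independence forces $\omega$ to be irreducible (Lemma \ref{lem:irred}). Then $G$ is strongly connected and $\check\omega$ is the usual time reversal.

The Dirichlet law with parameters $\alpha_1,\dots,\alpha_k>0$ is the law on the simplex with density proportional to $\prod_j x_j^{\alpha_j-1}$. Given positive weights $(\alpha_e)_{e\in E}$, we say that $\omega$ is \emph{Dirichlet with weights $\alpha$} if the vectors $(\omega_e)_{e\in E_x}$ are independent and Dirichlet with parameters $(\alpha_e)_{e\in E_x}$. We use the same words for $\check\omega$, with $E^x$ in place of $E_x$.

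A \emph{flow} is a non-negative function $z$ on $E$, with null divergence, such that $\sum_{e\in E_x}z_e>0$ for all $x$. The formula $z_e=\pi_{\tail}\,\omega_e$ is a bijection between pairs $(\omega,\pi)$ and flows. Thus every flow induces an environment, and we can speak of bi-independent flows.

\begin{defin}
A network is a directed graph without loops in which every vertex, called a node, is labelled as a fork or as a join. A fork has exactly one incoming edge, its trunk, and at least one outgoing edge. A join has exactly one outgoing edge, its trunk, and at least one incoming edge. The other edges at a node are its branches.
\end{defin}

\begin{defin}
The split graph $H(G)$ is the network with a join $x^-$ and a fork $x^+$ for each $x\in V$, an edge from $x^-$ to $x^+$ for each $x\in V$, and an edge from $\tail^{\,+}$ to $\head^{\,-}$ for each $e\in E$.
\end{defin}

A flow on $G$ extends to $H(G)$ by putting $\pi_x$ on the edge from $x^-$ to $x^+$. This identifies the flows of the two graphs and preserves bi-independence.

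A graph is \emph{3-connected} if, ignoring orientations, it is simple, has at least four vertices, and remains connected when any two are deleted. A \emph{subdivision} is obtained by replacing edges by finite paths.

\begin{theo}\label{th:rigid}
Let $G$ be a finite or infinite directed graph whose split graph is a subdivision of a 3-connected graph. If $(\omega,\pi)$ is bi-independent, then $\omega$ and $\check\omega$ are either both deterministic or both Dirichlet, with the same weights, and these weights have null divergence.

Conversely, on any directed graph, a Dirichlet environment with null divergence is bi-independent.
\end{theo}

On finite graphs the converse is the lemma of \cite{Sabot11}. The direct statement contains the theorem of \cite{P}, by Lemma \ref{lem:examples}. It also covers graphs that are not 2-connected. For instance, take the edges $o\to a_j$, $a_j\to b_k$ and $b_k\to o$ for $j\le m$ and $k\le n$, where $m,n\ge2$. The split graph is a subdivision of $K_{m+1,n+1}$, and we recover the characterization of Dirichlet tables of \cite{GH,BW}.

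\begin{cor}\label{cor:lattice}
Let $\mathcal R\subset\Z^d\setminus\{0\}$ be a finite set that generates the group $\Z^d$, other than $\{-1,1\}\subset\Z$. An iid environment on the graph with edges $(x,x+s)$, $x\in\Z^d$, $s\in\mathcal R$, is bi-independent if and only if it is Dirichlet or deterministic.
\end{cor}

The excluded case is a true exception, because every positive environment with steps $\pm1$ is reversible. The corollary includes the space-time model $\mathcal R=\{e_1,\dots,e_d\}$, which has no directed cycle. For that model a product stationary measure is known in the Dirichlet case; see \cite{BHL}.

To treat all finite graphs we need to cut networks into pieces.

\begin{defin}\label{def:cut}
Let $H$ be a finite strongly connected network. Take two distinct nodes $u,v$ and a connected component $K$ of $H-\{u,v\}$. The edges with an end in $K$ form the inner side, and the remaining edges form the outer side. We call $(u,v,K)$ a cut if the outer side has at least two edges.

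Name $u$ and $v$ so that every flow $z$ sends a net amount $J\ge0$ from $u$ to $v$ through the inner side. Let $H'$ be the inner side with an additional virtual edge from $v$ to $u$, and let $H''$ be the outer side with an additional virtual edge from $u$ to $v$. We extend $z$ to functions $z'$ on $H'$ and $z''$ on $H''$ by putting $J$ on the virtual edges.

The pieces of $H$ are obtained by repeating this operation, in any order, until no cut is left.
\end{defin}

Lemma \ref{lem:cut} shows that this makes sense, and that each piece is a 3-connected network, a directed triangle, or a \emph{bond}, that is, a network with two nodes. This is the decomposition of Tutte \cite{Tutte}, with the polygons further cut into triangles. We shall not need its uniqueness.

\begin{theo}\label{th:finite}
Let $G$ be a finite strongly connected directed graph and let $H_1,\dots,H_m$ be the pieces of its split graph. A random environment $\omega$ on $G$ is bi-independent if and only if the following conditions hold:
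\begin{itemize}
\item almost surely, $\omega$ is irreducible and its flow is positive on the virtual edges;
\item the environments $\omega^1,\dots,\omega^m$ that this flow induces on the pieces are independent;
\item for every 3-connected piece $H_j$, the environment $\omega^j$ is deterministic or Dirichlet with null divergence.
\end{itemize}
\end{theo}

The first condition is automatic when $\omega$ is positive. Moreover, positive flows on $H'$ and $H''$ can always be rescaled to agree on the virtual edges and then glued. Hence $\omega\mapsto(\omega^1,\dots,\omega^m)$ is a homeomorphism from the positive environments on $G$ onto the product of the sets of positive environments on the pieces. The theorem is therefore a parametrization: the laws on the bonds are arbitrary, and there is no relation between the weights of different 3-connected pieces.

For example, let two complete directed graphs, each with at least three vertices, share one vertex $x$. There are two 3-connected pieces and one bond. The solutions consist of a deterministic or null-divergence Dirichlet environment on each complete graph, together with an arbitrary random probability in $(0,1)$ of choosing the first graph at $x$, these three objects being independent.

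\begin{cor}\label{cor:sharp}
Let $G$ be finite and strongly connected. The following are equivalent:
\begin{itemize}
\item every bi-independent environment on $G$ is deterministic or Dirichlet with null divergence;
\item the split graph of $G$ is a cycle or a subdivision of a 3-connected graph.
\end{itemize}
\end{cor}

\section{The proofs}
\subsection{Some results on graphs}

We write $r_v$ for the trunk of a node $v$ and $\B_v$ for its set of branches. We call a graph \emph{biconnected} if it has at least three vertices and remains connected when any one is deleted. We use three forms of Menger's theorem, which hold in finite and infinite graphs \cite{Diestel}.
\begin{itemize}
\item In a biconnected graph, two disjoint sets of two vertices are joined by two disjoint paths.
\item In a biconnected graph, a vertex is joined to any two others by two paths that meet only at that vertex.
\item In a 3-connected graph, any two vertices are joined by three internally disjoint paths.
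\end{itemize}

\begin{lem}\label{lem:nosep}
A strongly connected network remains connected when one node is deleted.
\end{lem}
\begin{proof}
Let $v$ be a join whose trunk ends at $w$. A shortest directed path from $v$ to another node starts with the trunk and does not return to $v$. So every node of $H-v$ is connected to $w$ in $H-v$. For a fork, use the directed paths that end at $v$.
\end{proof}

\begin{lem}\label{lem:cut}
In Definition \ref{def:cut}, the nodes $u,v$ can be named as required, and $H'$, $H''$ are strongly connected networks in which every node keeps its label. At $w\in\{u,v\}$, the virtual edge is a branch on the side that contains $r_w$, and it is the trunk on the other side. The cutting procedure stops, and every piece is a bond, a directed triangle or a 3-connected network.
\end{lem}
\begin{proof}
By Lemma \ref{lem:nosep}, every component of $H-\{u,v\}$ is adjacent to both $u$ and $v$. So each side is connected, has at least two edges, and has edges at both $u$ and $v$.

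On the side that does not contain $r_w$, the edges at $w$ are branches of $w$, so they all enter $w$ or all leave $w$. Hence the net amount sent from $u$ to $v$ through the inner side is non-negative for all flows or non-positive for all flows. It is non-zero if the flow is positive on every edge. Such a flow exists because $H$ is strongly connected, and its conservation at $w$ gives the statement on the virtual edges. The networks $H'$ and $H''$ are finite, connected and carry a positive flow, so they are strongly connected. Each has fewer edges than $H$, so the procedure stops.

Consider a piece with at least three nodes. No two edges have the same pair of ends, and no two nodes disconnect the piece, since in either case these two nodes would give a cut. With Lemma \ref{lem:nosep}, the piece is a triangle or is 3-connected.
\end{proof}

The next lemma is used to compare Theorem \ref{th:rigid} with \cite{P} and to prove Corollary \ref{cor:lattice}.

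\begin{lem}\label{lem:examples}
The split graph $H=H(G)$ is 3-connected in the following cases.
\begin{enumerate}
\item The directed graph $G$ is 2-connected, has at least three vertices, and has no loops or multiple edges.
\item The graph $G$ is that of Corollary \ref{cor:lattice}, and the set $S=\mathcal R\cup\{0\}$ has at least three elements and is not a three-term arithmetic progression.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases $H$ is simple.

1. Every vertex of $G$ has at least two out-neighbours, for otherwise deleting its only out-neighbour would destroy strong connectivity. The same holds for in-neighbours. Delete two nodes of $H$, one of which is $x^+$ or $x^-$. The network $H(G-x)$ is strongly connected, so what remains of it is connected by Lemma \ref{lem:nosep}. If one of $x^+,x^-$ remains, it has two neighbours in $H(G-x)$ and at most one of them was deleted.

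2. The neighbours of $x^+$ are the nodes $(x+s)^-$, $s\in S$. The graph $H$ is connected. The translations and the map $x^\pm\mapsto(-x)^\mp$ are automorphisms of the unoriented graph, and together they act transitively. It suffices to show that the neighbours of $0^+$ lie in a biconnected subgraph of $H-0^+$. Indeed, a path through $0^+$ can then be rerouted while avoiding any given other node. This shows first that no node disconnects $H$, and then that no pair does.

Let $a,b,c\in S$ be distinct, none of them being the midpoint of the other two. The twelve nodes
\begin{gather*}
a^-,\ (a-c)^+,\ (a+b-c)^-,\ (b-c)^+,\ b^-,\ (b-a)^+,\\
(b+c-a)^-,\ (c-a)^+,\ c^-,\ (c-b)^+,\ (c+a-b)^-,\ (a-b)^+
\end{gather*}
are distinct and form a cycle in $H-0^+$. This settles the case $|S|=3$. If $|S|\ge4$, let $a$ and $b$ be the smallest and largest elements of $S$ in the lexicographic order, and let $m=(a+b)/2$. The cycles given by $a,b,c$, for $c\in S\setminus\{a,b,m\}$, all contain $a^-$ and $b^-$, so their union is biconnected. If $m\in S$, choose such a $c$, say with $c>m$. The triple $a,m,c$ gives a cycle through $m^-$ that shares $a^-$ and $c^-$ with this union, and we add it.
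\end{proof}

\subsection{Moment functions}

In this subsection $z$ is a bi-independent flow on a network $H$. The \emph{ratios} at a node $v$ form the probability vector
\[
\theta_v=(\theta_{v,b})_{b\in\B_v},\qquad \theta_{v,b}=z_b/z_{r_v}.
\]
Bi-independence means that the $\theta_v$ are independent as $v$ ranges over the forks, and also as $v$ ranges over the joins. On a split graph, $\theta_{x^+}=(\omega_e)_{e\in E_x}$ and $\theta_{x^-}=(\check\omega_e)_{e\in E^x}$. We define
\[
\theta_v^s=\prod_{b\in\B_v}\theta_{v,b}^{s_b},\qquad f_v(s)=\E(\theta_v^s),
\]
where a factor with exponent $0$ equals $1$. If $s$ is a function on all the edges, it is restricted to $\B_v$ in these formulas.

A \emph{circulation} is a real function on the edges with finite support and null divergence. It \emph{meets} a node if it is non-zero on some edge at that node. A cycle with a direction of travel is identified with a circulation with values in $\{-1,0,1\}$.

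Let $t$ be a circulation such that $z>0$ on its support, and set $L_v(t)=\sum_{b\in\B_v}t_b\log\theta_{v,b}$. Since $t_{r_v}=\sum_{b\in\B_v}t_b$, we have
\[
L_v(t)=\pm\Big(\sum_{\tail=v}t_e\log z_e-\sum_{\head=v}t_e\log z_e\Big),
\]
with the sign $+$ at forks and the sign $-$ at joins. Summing over the nodes gives
\begin{equation}\label{eq:log}
\sum_{v\text{ fork}}L_v(t)=\sum_{v\text{ join}}L_v(t).
\end{equation}
If $z>0$ almost surely on the support of $t$, bi-independence then yields
\begin{equation}\label{eq:char}
\prod_{v\text{ fork}}f_v(it)=\prod_{v\text{ join}}f_v(it).
\end{equation}

Characteristic functions may vanish, so we only divide by them near the origin. The following standard fact lets us leave that neighbourhood.

\begin{lem}\label{lem:unique}
Let $\phi$ be a polynomial in functions of the form $s\mapsto\E(\eta^{s+i\tau})$, where $\eta$ is a random vector in $(0,1]^k$ and $\tau\in\R^k$. If $\phi(it)=0$ for all $t$ near $0$ in $\R^k$, then $\phi(s)=0$ whenever all the $s_j$ have non-negative real part.
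\end{lem}
\begin{proof}
In each variable, $\phi$ is continuous on the closed right half-plane and holomorphic in its interior. By Schwarz reflection, such a function is zero if it vanishes on a boundary interval. Apply this to one variable after another.
\end{proof}

We first deal with the possible zeros of $z$. Two edges are \emph{parallel} if they have the same starting node and the same ending node. A flow is positive on trunks. An edge that is the trunk of neither of its ends goes from a fork to a join, and the ratios at either end determine whether $z$ vanishes on it.

\begin{lem}\label{lem:zeros}
For any family of edges, no two of which are parallel, the events $\{z_e>0\}$ are independent.
\end{lem}
\begin{proof}
Discard the trunks and group the remaining edges according to their fork. The groups are independent. Within a group the edges end at distinct joins, so the corresponding events are independent too.
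\end{proof}

\begin{lem}\label{lem:positive}
If $H$ is 3-connected, then $z$ is almost surely positive on every edge.
\end{lem}
\begin{proof}
Suppose that $\Prob(z_e=0)>0$, where $e$ goes from a fork $u$ to a join $v$. Since $H$ is simple and $H-\{u,v\}$ is connected, for each $b\in\B_u\setminus\{e\}$ there is a cycle $c^b$ that avoids $v$ and equals $1$ on $r_u$ and on $b$. Let $A$ be the event that $z$ is positive on all these cycles. By Lemma \ref{lem:zeros} we can define $\Prob^0$ and $\Prob^1$ by conditioning on $A\cap\{z_e=0\}$ and on $A\cap\{z_e>0\}$.

Each of these two events is an intersection of events determined by single forks, and also an intersection of events determined by single joins. So both independence properties hold under $\Prob^0$ and $\Prob^1$, and the law of $\theta_w$ is the same under both measures for $w\ne u,v$. Apply \eqref{eq:char} under each measure to $\sum_b t_bc^b$, with the $t_b$ small. The factor at $v$ is $1$, and the factors at $w\ne u,v$ are non-zero and do not depend on the measure. Hence $\prod_{b\ne e}\theta_{u,b}^{it_b}$ has the same mean under $\Prob^0$ and $\Prob^1$. By Lemma \ref{lem:unique}, so does $\theta_{u,b}$ for each $b\ne e$. This is impossible, because $\sum_{b\ne e}\theta_{u,b}$ equals $1$ under $\Prob^0$ and is less than $1$ under $\Prob^1$.
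\end{proof}

We can now isolate the moment function of one node. For a circulation $c$, let $\partial_c=\sum_{b\in\B_v}c_b\partial_b$, acting on functions of $s\in(0,\infty)^{\B_v}$.

\begin{lem}\label{lem:diff}
Let $H$ be 3-connected, and let $c^1,\dots,c^k$ be circulations such that no node other than $v$ is met by all of them. Then
\[
\partial_{c^1}\cdots\partial_{c^k}\log f_v=0\quad\text{on }(0,\infty)^{\B_v}.
\]
\end{lem}
\begin{proof}
For each $b\in\B_v$ choose a cycle through $r_v$ and $b$. These cycles span a finite-dimensional space $W$ whose restriction to $\B_v$ is all of $\R^{\B_v}$. For $t\in W$, $\varepsilon\in\R^k$ and $T\subset\{1,\dots,k\}$, set $c_T=\sum_{j\in T}\varepsilon_jc^j$. Only finitely many nodes $w$ are met by the circulations $t+c_T$, and all the numbers $f_w(it+ic_T)$ are non-zero when $t$ and $\varepsilon$ are small.

Apply \eqref{eq:char} to $t+c_T$, raise it to the power $(-1)^{|T|}$, and multiply over $T$. A node $w\neq v$ is missed by some $c^j$, so its factors for $T$ and $T\cup\{j\}$ cancel. We are left with
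\[
\prod_{|T|\text{ even}}f_v(s+ic_T)=\prod_{|T|\text{ odd}}f_v(s+ic_T)
\]
for small imaginary $s$. By Lemma \ref{lem:unique} this also holds for $s\in(0,\infty)^{\B_v}$. Near such a point $\log f_v$ is holomorphic, so $\sum_T(-1)^{|T|}\log f_v(s+ic_T)=0$ for small $\varepsilon$. Differentiate once in each $\varepsilon_j$ at $\varepsilon=0$. Only the term $T=\{1,\dots,k\}$ remains.
\end{proof}

The next lemma is a version for real exponents of the last lemma of \cite{P}. We write $|s|=\sum_b s_b$, and $\mathbf 1_b$ for the coordinate vectors.

\begin{lem}\label{lem:simplex}
Let $\theta$ be a random probability vector with $k\ge2$ positive coordinates, and let $f(s)=\E(\theta^s)$. Suppose that there is a function $M$ such that $\partial_a\partial_b\log f(s)=M(|s|)$ on $(0,\infty)^k$ for all $a\ne b$. Then $\theta$ is Dirichlet or deterministic.
\end{lem}
\begin{proof}
Choose a positive function $h$ with $(\log h)''=-M$. The mixed derivatives of $\log f(s)+\log h(|s|)$ vanish, so
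\[
f(s)=\frac{\prod_b h_b(s_b)}{h(|s|)}
\]
for some smooth positive functions $h_b$. Set $q_b(x)=h_b(x+1)/h_b(x)$ and $q(x)=h(x+1)/h(x)$. The identity $f(s)=\sum_bf(s+\mathbf 1_b)$ becomes $q(|s|)=\sum_bq_b(s_b)$. Hence $q_b'(s_b)=q'(|s|)$, and since $k\ge2$ these derivatives are all equal to one constant $\kappa$. Thus $q_b(x)=\kappa x+\beta_b$ and $q(x)=\kappa x+\beta$, where $\beta=\sum_b\beta_b$. Positivity gives $\kappa\ge0$ and $\beta_b\ge0$. By continuity,
\[
(\kappa|s|+\beta)\,f(s+\mathbf 1_b)=(\kappa s_b+\beta_b)\,f(s)\qquad\text{for all }s\in[0,\infty)^k .
\]
Taking $s=\mathbf 1_a$ with $a\ne b$ gives $\beta_b>0$, because $\kappa+\beta=q(1)>0$. This recursion determines the integer moments of $\theta$. They are those of the Dirichlet law with parameters $\beta_b/\kappa$ if $\kappa>0$, and those of the constant vector $(\beta_b/\beta)_b$ if $\kappa=0$.
\end{proof}

\begin{prop}\label{prop:rigid}
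Let $z$ be a bi-independent flow on a finite or infinite 3-connected network. Either all the $\theta_v$ are deterministic, or there are positive weights $\alpha$ with null divergence such that each $\theta_v$ is Dirichlet with parameters $(\alpha_b)_{b\in\B_v}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:positive}, $z$ is positive. Fix a node $v$, and set $F=\log f_v$ and $r=r_v$. We identify the edges at $v$ with their other ends, which are distinct nodes of the biconnected graph $H-v$. A path from $a$ to $b$ in $H-v$ closes into a cycle through $v$. The corresponding derivative is $\pm(\partial_a-\partial_b)$, with the convention $\partial_r=0$.

Suppose that $v$ has exactly two branches $a,b$. In $H-v$, choose paths from $r$ to $a$ and from $r$ to $b$ that meet only at $r$, and a path from $a$ to $b$ that avoids $r$. No node lies on all three, so Lemma \ref{lem:diff} gives $(\partial_a-\partial_b)\partial_a\partial_bF=0$. Hence $\partial_a\partial_bF$ depends only on $|s|$.

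Suppose now that $v$ has at least three branches, and take three of them, $a,b,c$. Call one of the pairings
\[
\{ra,bc\},\qquad\{rb,ca\},\qquad\{rc,ab\}
\]
linked if the nodes of each of its two pairs can be connected in $H-v$, using two disjoint paths. Menger's theorem applied to $\{r,a\}$ and $\{b,c\}$ shows that the second or the third pairing is linked. By symmetry, at least two of the three are linked. If the first is linked, Lemma \ref{lem:diff} gives $\partial_a(\partial_b-\partial_c)F=0$, and similarly for the others. Any two of these equations give
\[
\partial_a\partial_bF=\partial_b\partial_cF=\partial_c\partial_aF .
\]
So all the mixed second derivatives of $F$ are equal to one function $M$. Moreover $(\partial_a-\partial_b)M=\partial_a\partial_c(\partial_a-\partial_b)F=0$, so $M$ depends only on $|s|$.

In both cases Lemma \ref{lem:simplex} applies. If $\theta_v$ is Dirichlet, let $\alpha_{v,b}$ be its parameters and set $\alpha_{v,r_v}=\sum_b\alpha_{v,b}$. If it is deterministic, set $\alpha_{v,e}=\infty$ for all edges $e$ at $v$. The function $\psi_1=(\log\Gamma)''$, extended by $\psi_1(\infty)=0$, is strictly decreasing on $(0,\infty]$. For circulations $t,t'$, the Hessian of $\log f_v$ at $0$ gives
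\[
\operatorname{Cov}\big(L_v(t),L_v(t')\big)=\sum_{b\in\B_v}t_bt'_b\,\psi_1(\alpha_{v,b})-t_{r_v}t'_{r_v}\,\psi_1(\alpha_{v,r_v}).
\]
Taking covariances in \eqref{eq:log} and using bi-independence, we obtain
\[
\sum_e t_et'_e\,\big(\psi_1(\alpha_{\tail,e})-\psi_1(\alpha_{\head,e})\big)=0 .
\]
By Menger's theorem, each edge $e$ is the only common edge of two cycles. Therefore $\alpha_{\tail,e}=\alpha_{\head,e}$, and we call this value $\alpha_e$. Since $H$ is connected, the $\alpha_e$ are all infinite or all finite. In the second case they have null divergence, by the definition of $\alpha_{v,r_v}$.
\end{proof}

\subsection{Independence across a cut}

In this subsection the networks are finite, and $[z]$ denotes $z$ up to a positive multiplicative constant. A flow is \emph{irreducible} if its support, the set of edges on which it is positive, is strongly connected. By uniqueness of the stationary law of an irreducible chain, $[z]$ is then a measurable function of the ratios at the forks. It is also a measurable function of the ratios at the joins.

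\begin{lem}\label{lem:irred}
A bi-independent flow on a finite network is almost surely irreducible.
\end{lem}
\begin{proof}
Let $C$ be a non-empty proper set of nodes. The event that $z$ vanishes on all edges leaving $C$ is determined by the forks in $C$. By conservation, it is also the event that $z$ vanishes on all edges entering $C$, which is determined by the forks outside $C$. So its probability is $0$ or $1$. It is not $1$, because the network is connected and $\Prob(z_e>0)>0$ for every $e$.
\end{proof}

\begin{prop}\label{prop:cut}
Let $(u,v,K)$ be a cut of a finite strongly connected network $H$. A random flow $z$ on $H$ is bi-independent if and only if $J>0$ almost surely, $z'$ and $z''$ are bi-independent, and $[z']$ and $[z'']$ are independent.
\end{prop}
\begin{proof}
Let $\theta'_w$ and $\theta''_w$ be the ratios in $H'$ and $H''$. At a node $w\ne u,v$ the ratios are unchanged. At $w\in\{u,v\}$, Lemma \ref{lem:cut} shows that one of the vectors $\theta'_w,\theta''_w$ is obtained by normalizing a subvector of $\theta_w$, and the other by replacing this subvector by its sum. So when $J>0$, the vector $\theta_w$ and the pair $(\theta'_w,\theta''_w)$ determine each other. This proves the ``if'' part. For the converse, let $z$ be bi-independent. It is enough to prove that $J>0$ almost surely and that $[z']$ and $[z'']$ are independent.

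\medskip\noindent
\emph{Step 1: reductions.} Replace $z_e$ by $(z_e+\bar z_e)/2$, where $\bar z_e$ is the average of $z$ over the edges parallel to $e$, including $e$. This invertible linear map transforms each $\theta_w$ separately, acts separately on the two sides, and preserves $J$. It therefore affects neither the hypothesis nor the conclusion. After this change, parallel edges vanish together. By Lemma \ref{lem:zeros}, we may thus assume that with positive probability $z$ is positive on every edge. In particular, all the integer moments below are positive.

By Lemma \ref{lem:irred}, $z$ is irreducible. If $J>0$, then $z'$ and $z''$ are flows with connected support, so they are irreducible. If $J=0$, consider the side that does not contain $r_u$. The flow vanishes on its edges at $u$. This side has no node other than $u$ and $v$, for otherwise $v$ would disconnect the support of $z$, contradicting Lemma \ref{lem:nosep}. So it is the outer side, all its edges join $u$ and $v$, and $z''=0$. In this case one of $u,v$ is a fork and the other is a join, and $z'$ is still an irreducible flow.

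Suppose that $u$ and $v$ are both forks. Then $J>0$. Moreover $[z']$ is a function of the joins in $K$, and $[z'']$ is a function of the joins outside $K$, so they are independent. The case of two joins is the same. From now on we assume that $u$ is a fork and $v$ is a join. The direction of the virtual edges will play no role, so this also covers the opposite case.

\medskip\noindent
\emph{Step 2: a moment identity.} Let $\xi=[z'']$, which takes the special value $[0]$ when $J=0$. The pair $(\xi,\theta'_u)$ is a function of the forks outside $K$, and the pair $(\xi,\theta'_v)$ is a function of the joins outside $K$. For a circulation $N$ on $H'$ with values in $\N=\{0,1,\dots\}$, we have
\[
(\theta'_u)^N\prod_{w\in K\text{ fork}}\theta_w^N=(\theta'_v)^N\prod_{w\in K\text{ join}}\theta_w^N .
\]
This is \eqref{eq:log} if $z'$ is positive on the support of $N$, and otherwise both sides are zero. Let $g$ be a bounded measurable function. Multiply by $g(\xi)$, take expectations, and divide by the same identity for $g=1$. The factors from $K$ cancel, and we get
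\begin{equation}\label{eq:rho}
\rho(N):=\frac{\E\big(g(\xi)(\theta'_u)^N\big)}{\E\big((\theta'_u)^N\big)}=\frac{\E\big(g(\xi)(\theta'_v)^N\big)}{\E\big((\theta'_v)^N\big)} .
\end{equation}
Thus $\rho(N)$ is determined by the values of $N$ on the edges at $u$, and also by its values on the edges at $v$.

\medskip\noindent
\emph{Step 3: $\rho(N)$ depends only on the value of $N$ on the virtual edge $e_*$.} Let $\mathcal C$ consist of the simple directed cycles of $H'$ and the zero circulation. Every $\N$-valued circulation is a sum of elements of $\mathcal C$. Since $H'$ is strongly connected, $\mathcal C$ spans all real circulations. Consider the equivalence relation on $\mathcal C$ generated by agreeing at $u$ and by agreeing at $v$. It preserves the value on $e_*$. By \eqref{eq:rho}, replacing one summand of $N$ by an equivalent one does not change $\rho(N)$.

Let $\mathcal D$ be a class that does not contain $0$. Its cycles all pass through $u$ and $v$. For $w\in\{u,v\}$ and a circulation $t$, let $\ell_w(t)$ be the sum of the $t_b$ over the branches $b$ of $w$ in $H'$ that are used by cycles of $\mathcal D$. On $\mathcal C$, both $\ell_u$ and $\ell_v$ equal the indicator function of $\mathcal D$. Hence $\ell_u=\ell_v$ on all circulations.

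Every edge of $H'$ at $u$ other than $e_*$ has its other end in $K$, and $K$ is connected. So a circulation $t$ with $t_{e_*}=0$ agrees at $u$ with a circulation $\tilde t$ that does not meet $v$. Then $\ell_u(t)=\ell_u(\tilde t)=\ell_v(\tilde t)=0$. It follows that $\ell_u(t)$ is a multiple of $t_{e_*}$, so $\mathcal D$ is the set of all the cycles of $\mathcal C$ through $e_*$. There are therefore exactly two classes, and $\rho(N)=R(N_{e_*})$ for some function $R$.

\medskip\noindent
\emph{Step 4: conclusion.} Each branch of $u$ in $H'$ lies on a simple directed cycle. So every $\N$-valued vector on these branches is the restriction of an $\N$-valued circulation. Insert $1=\sum_b\theta'_{u,b}$ in the first fraction of \eqref{eq:rho}. This writes $R(n)$ as a convex combination of $R(n)$ and $R(n+1)$. The weight of $R(n+1)$ is positive, whether $e_*$ is the trunk or a branch of $u$. Hence $R$ is constant, equal to $R(0)=\E(g(\xi))$.

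Since polynomials determine finite measures on the simplex, $\xi$ is independent of $\theta'_u$. The forks in $K$ are independent of the pair $(\xi,\theta'_u)$. So $\xi$ is independent of the family of all fork ratios of $H'$, and therefore of $[z']$. Finally, the event $\{J=0\}$ is determined both by $\xi$ and by $[z']$, so its probability is $0$ or $1$. It is not $1$, by Step 1.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
The subdividing nodes of $H(G)$ have one incoming and one outgoing edge, and their ratio is $1$. Suppressing them gives a bi-independent flow on a 3-connected network, with the same ratios at the remaining nodes. Apply Proposition \ref{prop:rigid}. In the Dirichlet case, extend the weights to be constant along the subdivided edges. Null divergence at $x^-$ and $x^+$ gives $\sum_{e\in E^x}\alpha_e=\sum_{e\in E_x}\alpha_e$, and the first statement follows.

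For the converse we adapt the argument of \cite{ST11}. Let $\omega$ be Dirichlet with weights $\alpha$ of null divergence. Let $\eta$ be a family whose vectors $(\eta_e)_{e\in E^x}$ are independent and Dirichlet with parameters $(\alpha_e)_{e\in E^x}$. For a circulation $t$ on $G$, write $\alpha_x$ and $t_x$ for the sums over $E_x$, which are also the sums over $E^x$. Then
\[
\E\Big(\prod_e\omega_e^{it_e}\Big)=\prod_e\frac{\Gamma(\alpha_e+it_e)}{\Gamma(\alpha_e)}\prod_x\frac{\Gamma(\alpha_x)}{\Gamma(\alpha_x+it_x)}=\E\Big(\prod_e\eta_e^{it_e}\Big).
\]
So the countable family $\Lambda(\omega)=(\sum_ec_e\log\omega_e)_c$, indexed by the cycles $c$ of $G$, has the same law as $\Lambda(\eta)$. Using a regular conditional law of $\eta$ given $\Lambda(\eta)$, we can couple $\omega$ and $\eta$ so that $\Lambda(\omega)=\Lambda(\eta)$. The function $\log(\eta_e/\omega_e)$ then has zero signed sum along every cycle. Hence $\eta_e=\omega_e\,\pi_{\tail}/\pi_{\head}$ for a positive function $\pi$, which we normalize at a fixed vertex. The equalities $\sum_{e\in E^x}\eta_e=1$ say that $\pi$ is stationary, and $\check\omega=\eta$.
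\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
By Lemma \ref{lem:irred} we may assume that $\omega$ is irreducible. Apply Proposition \ref{prop:cut} to each successive cut. The flow of $\omega$ is bi-independent if and only if it is positive on the virtual edges and the induced flows on the pieces are bi-independent and, up to scaling, independent of one another. An irreducible flow up to scaling carries the same information as its environment.

On a triangle all the ratios equal $1$. A bond either has one fork and one join, or has only two edges. So every random flow on these pieces is bi-independent. On a 3-connected piece, the flow is bi-independent if and only if its environment is deterministic or Dirichlet with null divergence, by Proposition \ref{prop:rigid} and the converse part of Theorem \ref{th:rigid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
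If $H(G)$ is a cycle, there is only one environment. If it is a subdivision of a 3-connected graph, Theorem \ref{th:rigid} applies. Suppose that it is neither.

When one of $H',H''$ is a cycle, $H$ is a subdivision of the other. By induction, a network with at most one piece that is not a cycle is itself a cycle or a subdivision of that piece. So the pieces of $H(G)$ include a bond with at least three edges, or two 3-connected networks. In the first case, put on that bond a random positive environment taking two values. In the second case, put a Dirichlet environment with null divergence on one 3-connected piece. Put deterministic positive environments on all the other pieces and glue. By Theorem \ref{th:finite} the result is bi-independent. It is not deterministic. It is not Dirichlet either, because it does not have full support in the set of positive environments.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
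Translation-invariant weights have null divergence, and a deterministic iid environment has the stationary measure $\pi=1$. With Theorem \ref{th:rigid}, this gives the ``if'' part.

For the ``only if'' part, Lemma \ref{lem:examples} and Theorem \ref{th:rigid} leave only the case $|\mathcal R|=1$, which is trivial, and the case $d=1$, $\mathcal R=\{1,2\}$, up to reflection. In this last case, let $z$ be the flow of a bi-independent pair. Set $p_x=\omega_{(x,x+2)}$, $\check p_x=\check\omega_{(x-2,x)}$ and $y_x=z_{(x-1,x+1)}$. The total flow $\pi_x+y_x$ from $(-\infty,x]$ to $[x+1,\infty)$ does not depend on $x$, and we normalize it to $1$. Then $y_x\in[0,1)$ and
\[
y_{x+1}=(1-y_x)\,p_x,\qquad y_x=(1-y_{x+1})\,\check p_{x+1}.
\]
The $p_x$ are iid with mean less than $1$, so $p_{x-1}\cdots p_{x-n}\to0$ almost surely. Iterating the first relation shows that $y_x$ is a fixed function of $(p_{x-1},p_{x-2},\dots)$. In particular $y_0$ is independent of $p_0$, and the sequence $(\check p_x)$ is stationary, hence iid. Its mean is less than $1$, because $\Prob(z_{(0,1)}>0)>0$. Iterating the second relation shows that $y_1$ is a function of $(\check p_2,\check p_3,\dots)$, so it is independent of $\check p_1$.

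Consider the network with forks $v_1,v_2$ and joins $v_3,v_4$ that carries the following flow:
\[
\begin{array}{c|cccccc}
\text{edge}&v_4\to v_1&v_1\to v_2&v_1\to v_3&v_2\to v_3&v_2\to v_4&v_3\to v_4\\ \hline
\text{flow}&1&1-y_0&y_0&1-y_0-y_1&y_1&1-y_1
\end{array}
\]
Its underlying graph is $K_4$. The ratios at $v_1,v_2,v_3,v_4$ are given by $y_0,p_0,\check p_1,y_1$ respectively, so this flow is bi-independent. By Proposition \ref{prop:rigid}, the vector $(p_0,1-p_0)$ is Dirichlet or deterministic. (This last step is also the neutrality theorem of \cite{DR,Fabius} for three coordinates.)
\end{proof}

\end{document}
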